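# The dihedral Jones isomorphism for all spaces, and the exact range of its uncompleted form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ungheretti proved that the negative dihedral homology of the cochain algebra of $X$ is the $O(2)$-equivariant cohomology of the free loop space $LX$, provided that $X$ is simply connected and of finite type over a field. We show that after completing the Hochschild complex, the isomorphism holds for every space and every commutative ring. We then determine when the completion can be omitted. For a connected space and a field of characteristic $p$, this happens if and only if $X$ has finite type and $\pi_1X$ is a finite $p$-group (trivial if $p=0$). We also answer Ungheretti's question on the involutive formality of $S^2$ over $\mathbb F_2$ in the negative.

## 1. Introduction

Let $k\neq0$ be a commutative ring, and write $(-)^\vee=\operatorname{Hom}_k(-,k)$ and $H^i=H_{-i}$. For a space $X$, let $C=S_*(X;k)$ be the coalgebra of normalized singular chains. Let $A=S^*(X;k)=C^\vee$, with the involution given by reversing simplices. The group $O(2)=\mathbb T\rtimes C_2$ acts on $LX=\operatorname{Map}(S^1,X)$. Put
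$$\mathbb O=H_*(O(2);k)=k\langle B,R\rangle/(B^2,\ R^2-1,\ RB+BR),\qquad |B|=1,\quad |R|=0 .$$
For a dg $\mathbb O$-module $M$, put $M_{h\mathbb O}=k\otimes^{\mathbf L}_{\mathbb O}M$ and $M^{h\mathbb O}=\mathbf R\!\operatorname{Hom}_{\mathbb O}(k,M)$.

The normalized Hochschild complex $CH(A)=\bigoplus_nA\otimes(s\bar A)^{\otimes n}$ is an $\mathbb O$-module. Negative dihedral homology is $HD^-_*(A)=H_*(CH(A)^{h\mathbb O})$.

### Previous results

* Ungheretti [U] proved $H^*(LX_{hO(2)};k)\cong HD^-_{-*}(A)$ when $k$ is a field and $X$ is simply connected of finite type. This refines Jones's $\mathbb T$-equivariant theorem [J, U′]. I know of no stronger $O(2)$-equivariant result in terms of $A$ or $C$. Dunn's theorem [Du] uses the chains on the based loop space instead.
* Rivera–Saneblidze [RS] and Rivera [R2] modelled $S_*(LX)$ by versions of the coHochschild complex, without simple connectivity. Rivera–Tolosa [RT] made Rivera's model $\mathbb T$-equivariant, for all spaces and all rings.
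* Non-equivariantly, Dwyer's theorem on the Eilenberg–Moore spectral sequence [Dw] extends Jones's isomorphism, in characteristic $p$, to finite type spaces whose fundamental group is a finite $p$-group. Ayala–Francis [AF, Prop. 5.3] treat nilpotent spaces of finite type with finite fundamental group. Some condition linking $\pi_1$ to $k$ is needed in any such statement, as $X=\mathbb{RP}^3$, $k=\mathbb Q$ shows.

### New results

Let $\bar C$ be the kernel of the counit. The *completed Hochschild complex* is
$$\widehat{CH}(A)=\prod_{n\ge0}\big(C\otimes(s^{-1}\bar C)^{\otimes n}\big)^\vee .$$
Thus tensor products of cochains are completed in the topology of pointwise convergence, and the sum over $n$ becomes a product. The differential, $B$ and $R$ are given by the usual formulas. Put $\widehat{HD}{}^-_*(A)=H_*(\widehat{CH}(A)^{h\mathbb O})$.

**Theorem A.** *For every space $X$ and every commutative ring $k$ there is a natural isomorphism*
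$$H^*(LX_{hO(2)};k)\cong\widehat{HD}{}^-_{-*}(S^*(X;k)).$$
*It comes from a natural $O(2)$-equivariant equivalence between $S_*(LX;k)$ and the coHochschild complex $\Lambda(X)=\bigoplus_nC\otimes(s^{-1}\bar C)^{\otimes n}$. In particular $H_*(LX_{hO(2)};k)\cong H_*(\Lambda(X)_{h\mathbb O})$.*

The completed theory is not invariant under quasi-isomorphisms of algebras. This is unavoidable, because an acyclic space with nontrivial fundamental group has disconnected $LX_{hO(2)}$.

Theorem A gives a natural comparison map
$$j\colon HD^-_{-*}(A)\longrightarrow\widehat{HD}{}^-_{-*}(A)\cong H^*(LX_{hO(2)};k).$$
Call a group *$k$-admissible* if it is trivial, or is a finite $p$-group for a prime $p$ that is nilpotent in $k$.

Say that $X$ has *finite type over $k$* if $C$ is chain homotopy equivalent to a non-negatively graded complex of finitely generated projective modules. For a field this is the usual notion. It holds for every $k$ if $X$ is a CW complex with finite skeleta.

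**Theorem B.** *Let $X$ be path-connected, with fundamental group $\pi$.*

1. *Let $k$ be any nonzero commutative ring, and let $X$ have finite type over $k$. Then $j$ is an isomorphism if and only if $\pi$ is $k$-admissible.*
2. *Let $k$ be a field. Then $j$ is an isomorphism if and only if $X$ has finite type over $k$ and $\pi$ is $k$-admissible.*
3. *Let $k$ be a field, and let $X$ have finite type over $k$. If $\pi$ is not $k$-admissible, then $HD_0^-(A)$ and $H^0(LX_{hO(2)};k)$ are not even abstractly isomorphic.*

So the uncompleted statement of [U] holds over $\mathbb Z$ for simply connected spaces of finite type. It also holds over $\mathbb Z/2^r$ for $\mathbb{RP}^n$, $n\geq 2$, including the non-nilpotent space $\mathbb{RP}^2$. Parts 2 and 3 show that, for connected spaces over a field, the hypotheses cannot be weakened further.

The last result answers a question left open in the final remark of [U].

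**Proposition C.** *If $H^*(X;\mathbb F_2)$ contains a nonzero homogeneous class of square zero, then $S^*(X;\mathbb F_2)$ is not formal as an involutive dga. In particular $S^2$ is not involutively formal over $\mathbb F_2$.*

### Method and inputs

The functor $S_*(L-)$ is corepresented by $S^1$. An equivariant comparison map is therefore a homotopy fixed point in the single complex $\Lambda(S^1)$. There is only one obstruction to finding it, and we show that this obstruction vanishes.

We use the following extension of Adams's theorem. Let $\operatorname{Sing}(X,b)\subset\operatorname{Sing}X$ consist of the simplices with all vertices at $b$. For path-connected $X$, this inclusion is a weak equivalence of Kan complexes.

**Theorem RZ** (Rivera–Zeinalian [RZ]; see also [R1, Theorem 1]). *For a path-connected pointed space $(X,b)$, the cobar construction on the normalized integral chains of $\operatorname{Sing}(X,b)$ is naturally quasi-isomorphic to $S_*(\Omega X;\mathbb Z)$.*

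Let $\mathcal S$ be the $\infty$-category of spaces and $\mathcal D$ the derived $\infty$-category of $\mathbb Z$. We also use three standard facts; see [Lu, §5.1] for the first two.

* **(Y)** For a functor $F\colon\mathcal E\to\mathcal D$ and an object $e\in\mathcal E$, the complex of natural transformations $S_*\operatorname{Map}(e,-)\to F$ is $F(e)$, naturally in $e$ and $F$.
* **(P)** Restriction to the points of $K$ identifies colimit-preserving functors $\mathcal S_{/K}\to\mathcal D$ with functors $K\to\mathcal D$.
* **(M)** For a Lie group $G$, the derived $\infty$-category of $S_*(G)$ is $\operatorname{Fun}(BG,\mathcal D)$.

## 2. The coHochschild complex

### Definitions

Write $N$ for normalized chains and $\Delta c=\sum c'\otimes c''$ for the Alexander–Whitney coproduct. Let $K$ be a simplicial set and $C=N(K)$. Let $T(s^{-1}C)$ be the tensor algebra on letters $[c]$ of degree $|c|-1$, with the derivation
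$$d[c]=-[\partial c]+\sum(-1)^{|c'|}[c'][c''].$$
For a simplicial map $Z\to K$, give $N(Z)\otimes T(s^{-1}C)$ the coHochschild differential (cf. [HPS])
$$
\begin{aligned}
d(c\otimes w)={}&\partial c\otimes w+(-1)^{|c|}c\otimes dw-\sum(-1)^{|c'|}c'\otimes[c'']w\\
&+\sum(-1)^{(|c'|-1)(|c''|+|w|)}c''\otimes w[c'].
\end{aligned}\tag{1}
$$
Chains inside brackets are pushed forward to $K$. Up to the usual suspension signs, this is the direct-sum totalization of the cosimplicial complex $[n]\mapsto N(Z)\otimes C^{\otimes n}$. Its normalized subcomplex is
$$\Lambda(Z,K)=N(Z)\otimes T(s^{-1}\bar C).$$
The inclusion of this subcomplex is a chain homotopy equivalence, since the normalization homotopy is natural.

Put $\Lambda(K)=\Lambda(K,K)$ and $\Lambda(X)=\Lambda(\operatorname{Sing}X)$. For an edge $e$, put $\langle e\rangle=1+[e]$.

Now let $K$ be $\operatorname{Sing}X$ or $\operatorname{Sing}(X,b)$. For a $p$-simplex $\sigma$ with reverse $\bar\sigma$, put $\rho\sigma=(-1)^{p(p+1)/2}\bar\sigma$. This is an anti-automorphism of the dg coalgebra $C$, and it induces the identity on homology. Let $\dagger$ be the graded anti-automorphism of the tensor algebra with $[c]^\dagger=-[\rho c]$. In particular $\langle e\rangle^\dagger=\langle\bar e\rangle$. On $\Lambda(K)$ define
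$$R(c\otimes w)=\rho c\otimes w^\dagger,$$
$$B(c\otimes[c_1]\cdots[c_n])=\varepsilon(c)\sum_{i=1}^n\pm\, c_i\otimes[c_{i+1}]\cdots[c_n][c_1]\cdots[c_{i-1}].$$
Here $\pm$ is the Koszul sign of the cyclic permutation of the letters.

The formulas for $d,B,R$ are the transposes of the usual ones on the Hochschild complex ([Lo], [U, §4]). They make $\Lambda(K)$ an $\mathbb O$-module. We have $\widehat{CH}(A)=\Lambda(X)^\vee$, and $CH(A)\to\widehat{CH}(A)$ is a map of $\mathbb O$-modules.

### Homotopy invariance

**Lemma 2.1.** *On the category whose objects are Kan fibrations $Z\to K$ between Kan complexes, $\Lambda$ sends levelwise weak equivalences to chain homotopy equivalences.*

*Proof.* These are the fibrant-cofibrant objects of the injective model structure on arrows of simplicial sets. Let $J$ be the nerve of the groupoid with two objects $x,y$ and mutually inverse arrows $f\colon x\to y$ and $g\colon y\to x$. Then $-\times J$ is a cylinder. By Whitehead's theorem, it suffices to show that the two end inclusions induce chain homotopic maps $\Lambda(Z,K)\to\Lambda(Z\times J,K\times J)$.

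The shuffle map is a natural map of coalgebras [EM, §17]. Combining it with the Alexander–Whitney product for cosimplicial objects gives a natural chain map
$$\times\colon\Lambda(Z,K)\otimes\Lambda(Y)\to\Lambda(Z\times Y,K\times Y),$$
which is the identity when $Y$ is a point. So it suffices to find $\omega\in\Lambda(J)$ with $d\omega=y\otimes1-x\otimes1$. The homotopy is then $a\mapsto(-1)^{|a|}a\times\omega$.

Let $\alpha=(f,g)$ and $\beta=(g,f)$ be the nondegenerate $2$-simplices of $J$. Formula (1) gives
$$
\begin{aligned}
d(x\otimes[\alpha])&=x\otimes(1-\langle f\rangle\langle g\rangle),\\
d(y\otimes[\beta])&=y\otimes(1-\langle g\rangle\langle f\rangle),\\
d(f\otimes\langle g\rangle)&=y\otimes\langle g\rangle\langle f\rangle-x\otimes\langle f\rangle\langle g\rangle .
\end{aligned}
$$
Take $\omega=f\otimes\langle g\rangle+y\otimes[\beta]-x\otimes[\alpha]$. ∎

**Lemma 2.2.** *The map $\bigoplus_i\Lambda(K_i)\to\Lambda(\coprod_iK_i)$ is a quasi-isomorphism.*

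*Proof.* Use the unnormalized complexes. Let $T_i=T(s^{-1}N(K_i))$, and let $T_i^+$ be the span of its nonempty words. The complex $T_i^+$ is contractible: a contraction sends $[c]$ to $0$, and $[c]w$ to $\varepsilon(c)w$ for nonempty $w$.

Group the letters of each word into maximal blocks coming from a single $K_i$. This identifies the cokernel of our map with a direct sum of complexes
$$N(K_i)\otimes T_i\otimes T^+_{j_1}\otimes\dots\otimes T^+_{j_r}\otimes T_i,\qquad r\ge1,\quad i\ne j_1\ne\dots\ne j_r\ne i.$$
The last two terms of (1) change only $N(K_i)$ and the two outer factors $T_i$. So each summand has the contractible complex $T_{j_1}^+$ as a tensor factor. ∎

### Reduced Kan complexes

Let $K$ be a Kan complex with a single vertex $*$, and let $\pi=\pi_1K$. All terms of (1) involving the letter $[*]$ cancel, so we may compute in $\Lambda(Z,K)$ by setting $[*]=0$.

In particular $\Omega_K:=\Lambda(*,K)$ is Adams's cobar construction, and it is non-negatively graded. For a $2$-simplex $\sigma$ we have $d[\sigma]=\langle\sigma_{02}\rangle-\langle\sigma_{01}\rangle\langle\sigma_{12}\rangle$. Hence
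$$H_0(\Omega_K)=k[\pi],\tag{2}$$
where $\langle e\rangle$ corresponds to the class of the loop $e$.

**Lemma 2.3.** *For such $K$, the functor $\Lambda(-,K)$ on simplicial sets over $K$ sends weak equivalences to quasi-isomorphisms and preserves homotopy colimits.*

*Proof.* Filter by the degree in $N(Z)$. We get a first-quadrant spectral sequence with $E^1_{pq}=N_p(Z)\otimes H_q(\Omega_K)$. By (1),
$$d^1(\sigma\otimes h)=d_0\sigma\otimes h\langle\sigma_{01}\rangle+\sum_{0<i<p}(-1)^id_i\sigma\otimes h+(-1)^pd_p\sigma\otimes\langle\sigma_{p-1,p}\rangle h .$$
The substitution
$$\sigma\otimes h\longmapsto\sigma\otimes\langle\sigma_{0p}\rangle h\tag{3}$$
identifies this with the chain complex of $Z$ with local coefficients in $H_q(\Omega_K)$, on which $\pi$ acts by conjugation. This proves the first claim.

The second claim follows because $\Lambda(-,K)$ preserves coproducts, pushouts and monomorphisms. ∎

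## 3. The non-equivariant comparison

In §§3–4 we take $k=\mathbb Z$, until the last step of the proof of Theorem A. The equivalence in this section is a variant of those in [RS, R2]. We construct it in the form needed for §4.

By Lemma 2.1, $\Lambda$ induces a functor $F\colon\operatorname{Fun}(\Delta^1,\mathcal S)\to\mathcal D$. Suppose that $K$ is a reduced Kan complex and $Z\to K$ is any map. Factor it functorially as a weak equivalence followed by a fibration. Lemma 2.3 then shows that $\Lambda(Z,K)$ computes $F(Z\to K)$, naturally in $Z$ and $K$.

Let $K_1=\operatorname{Sing}(S^1,1)$, and let $\gamma$ be its standard edge of degree one. Put
$$z=*\otimes\langle\gamma\rangle\in H_0\Lambda(*,K_1).$$
The space of maps from $(*\to S^1)$ to $(Z\to K)$ is the homotopy pullback $Z\times_KLK$. By (Y), the class $z$ determines a natural transformation
$$\eta\colon S_*(Z\times_KLK)\longrightarrow F(Z\to K).$$

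**Proposition 3.1.** *The map $\eta\colon S_*(LX)\to\Lambda(X)$ is an equivalence for every space $X$.*

*Proof.* First let $Z=*$ and let $K$ be reduced. By naturality, $\eta\colon S_*(\Omega K)\to\Omega_K$ sends the class of a loop $e$ to $\langle e\rangle$. By (2), it is bijective on $H_0$.

Compose $\eta$ with the equivalence of Theorem RZ. We get a natural endomorphism $u$ of $S_*\operatorname{Map}_*(S^1,-)$ on pointed connected spaces, and $u$ is bijective on $H_0$. By (Y), homotopy classes of such endomorphisms form the ring $H_0(\Omega S^1)$ under composition. This is the monoid ring of $(\mathbb Z,\cdot)$, which is commutative, and $u$ acts on it by multiplication. Hence $u$ is a unit. So $\eta$ is an equivalence when $Z=*$.

Now fix a reduced $K$. Both the source and the target of $\eta$ preserve colimits in $Z\in\mathcal S_{/K}$. For the source this is universality of colimits in $\mathcal S$, and for the target it is Lemma 2.3. By (P), $\eta$ is an equivalence for all $Z$, and in particular for $Z=K$.

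This proves the proposition for connected spaces. Lemma 2.2 gives the general case. ∎

We need some precise information about the circle. Let $P=\Lambda(S^1)$, and write $z$ also for its image in $H_0(P)$.

By functoriality, the action of $O(2)$ on the space $S^1$ induces an action on $P\in\mathcal D$. On $H_*(P)$ this gives an operator $r_*$, from complex conjugation $r$, and an operator $D$ of degree one, from the fundamental class of $\mathbb T$. These are to be distinguished from the algebraic operators $R$ and $B$.

**Lemma 3.2.** *The homology of $P$ is free abelian and lies in degrees $0$ and $1$. The operator $Rr_*$ is $+1$ on $H_0(P)$ and $-1$ on $H_1(P)$. Moreover $Dz=\pm Bz$.*

*Proof.* By Lemma 2.1 we may compute in $\Lambda(K_1)$, which is stable under $B$, $R$ and $r_*$.

By Theorem RZ, the projection $\Omega_{K_1}\to H_0(\Omega_{K_1})=\mathbb Z[t^{\pm1}]$ is a quasi-isomorphism. Write it as $w\mapsto w(t)$. The proof of Lemma 2.3, with the substitution (3), gives a quasi-isomorphism
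$$\Phi\colon\Lambda(Z,K_1)\to N(Z)\otimes\mathbb Z[t^{\pm1}],\qquad\sigma\otimes w\mapsto\sigma\otimes t^{\deg\sigma_{0p}}\,w(t).$$
It is natural in $Z$. The target has the untwisted differential, because conjugation is trivial.

Take $Z=K_1$, and let $\iota$ be the substitution $t\mapsto t^{-1}$. Directly from the definitions,
$$\Phi R=(\rho\otimes\iota)\Phi,\qquad \Phi r_*=(r_*\otimes\iota)\Phi .$$
On $H_*(S^1)$, the map $\rho$ is the identity and $r_*$ is $(-1)^*$. This proves the first two assertions.

Evaluation and degree give an equivalence $LS^1\simeq S^1\times\mathbb Z$ over $S^1$. It yields a natural equivalence
$$\psi\colon S_*(Z\times_{S^1}LS^1)\to N(Z)\otimes\mathbb Z[t^{\pm1}].$$
We claim that $\Phi\eta\simeq\psi$. By (P), both are determined by maps of local systems on $S^1$. These local systems are concentrated in degree zero, so it is enough to compare the two maps at the base point. There both send a loop of degree $n$ to $t^n$. This proves the claim.

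We have $z=\eta[\mathrm{id}_{S^1}]$. By naturality, $Dz$ is the image under $\eta$ of the circle of rotations in $LS^1$. These loops have degree one, and evaluation maps their circle homeomorphically onto $S^1$. Hence $\Phi Dz=\pm\gamma\otimes t$.

On the other hand $Bz=\gamma\otimes1$, so $\Phi Bz=\gamma\otimes t$. ∎

## 4. Proof of Theorem A

### $\mathbb O$-modules as $O(2)$-actions

Let $E\subset S_*(O(2))$ be the sub-dga spanned by the simplices with vertices in $\{1,r\}$. This inclusion is a quasi-isomorphism, and $E=N(\operatorname{Sing}(\mathbb T,1))\rtimes C_2$.

For a sign $\epsilon=\pm1$, define $E\to\mathbb O$ as follows. Send $r$ to $R$, send an edge $e$ of $\operatorname{Sing}(\mathbb T,1)$ to $\epsilon\deg(e)B$, and send all chains of degree at least $2$ to zero. Degree is additive along $2$-simplices and is negated by conjugation with $r$. So this is a map of dgas, and it is a quasi-isomorphism.

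By (M), this identifies $\mathbb O$-modules with objects of $\operatorname{Fun}(BO(2),\mathcal D)$, compatibly with homotopy orbits. On homology, $r$ acts as $R$ and the fundamental class $[\mathbb T]$ acts as $\epsilon B$. The two choices of $\epsilon$ differ by conjugation with $R$, so they give naturally equivalent actions. Using Lemma 3.2, choose $\epsilon$ so that
$$\epsilon Bz+Dz=0.\tag{4}$$

### The obstruction

Both $X\mapsto S_*(LX)$ and $X\mapsto\Lambda(X)$ are now objects of $\operatorname{Fun}(\mathcal S,\mathcal D)$ with an $O(2)$-action. On loops the action is $g\cdot\ell=\ell\circ g^{-1}$.

By (Y), the complex of natural transformations from the first functor to the second is $P=\Lambda(S^1)$, and $\eta$ corresponds to $z$. The group $O(2)\times O(2)$ acts on $P$, one factor through the $\mathbb O$-module structure and the other through $S^1$. By the naturality in (Y), the complex of equivariant natural transformations is $P^{hO(2)}$ for the diagonal action. We must therefore lift $z$ to $H_0(P^{hO(2)})$.

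In the diagonal action, $r$ acts on homology as $Rr_*$. The class $[\mathbb T]$ is primitive, so it acts as $\epsilon B+D$. By Lemma 3.2, $z$ is invariant. The equivariant fibre sequence $H_1(P)[1]\to P\to H_0(P)$ gives an exact sequence
$$H_0(P^{hO(2)})\longrightarrow H_0(P)^{C_2}\xrightarrow{\ o\ }H^2(BO(2);H_1(P)).$$

Restrict $o(z)$ to $H^2(B\mathbb T;H_1(P))\cong H_1(P)$. Up to sign, the result is the $d_2$-differential of $z$ in the homotopy fixed point spectral sequence for $\mathbb T$. That differential is the action of $[\mathbb T]$, so it vanishes by (4).

Now consider the Serre spectral sequence of $B\mathbb T\to BO(2)\to BC_2$. Since $B\mathbb T$ is simply connected, the kernel of restriction to $B\mathbb T$ in degree $2$ is a quotient of $H^2(C_2;H_1(P))$. This group is in turn a quotient of $H_1(P)^{C_2}$. By Lemma 3.2, $C_2$ acts by $-1$ on the torsion-free group $H_1(P)$, so $H_1(P)^{C_2}=0$.

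Hence $o(z)=0$. Choose a lift of $z$, once and for all. It makes $\eta$ an $O(2)$-equivariant natural transformation, which is an equivalence by Proposition 3.1.

### Conclusion

Taking homotopy orbits gives a natural equivalence
$$S_*(LX_{hO(2)};\mathbb Z)\simeq\Lambda(X)_{h\mathbb O}.$$
Compute the right side with a free resolution of $\mathbb Z$ over $\mathbb O$. All the complexes involved then consist of free abelian groups. We may therefore apply $-\otimes k$ or $\operatorname{Hom}(-,k)$ without deriving them.

The first functor gives the homological statements over $k$. The second gives the cohomological statement, by the adjunction isomorphism $(M_{h\mathbb O})^\vee\cong(M^\vee)^{h\mathbb O}$. ∎

## 5. Proof of Theorem B

Let $k$ be arbitrary again. Choose a base point $b$, and put $K=\operatorname{Sing}(X,b)$.

The inclusion $K\subset\operatorname{Sing}X$ induces maps of $\mathbb O$-modules on $CH$ and on $\widehat{CH}$, and both are quasi-isomorphisms. For $\widehat{CH}$ this is Lemma 2.1. For $CH$, filter by word length: on each quotient the map is a tensor product of chain homotopy equivalences. So from now on
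$$C=N(K),\qquad A=C^\vee,\qquad \Omega=\Omega_K,\qquad\Lambda=\Lambda(K).$$
Both $CH(A)$ and $\widehat{CH}(A)=\Lambda^\vee$ now lie in cohomological degrees $\ge0$.

Let $\mathfrak m\subset\Omega$ be the dg ideal spanned by the nonempty words. Its image in $H_0(\Omega)=k[\pi]$ is the augmentation ideal $I$. Let $\Lambda^{\ge n}=C\otimes\mathfrak m^n$, a subcomplex of $\Lambda$. The functionals supported in bounded word length form an $\mathbb O$-submodule
$$CH^b=\bigcup_n(\Lambda/\Lambda^{\ge n})^\vee\subset\widehat{CH}(A).$$
The map $j$ is induced by the composite $CH(A)\to CH^b\subset\widehat{CH}(A)$.

Since $\mathbb O$ is non-negatively graded, with degree zero part $k[C_2]$, every $\mathbb O$-module $M$ satisfies
$$H^i(M)=0\text{ for all }i<e\quad\Longrightarrow\quad H^e(M^{h\mathbb O})=H^e(M)^R .\tag{5}$$

### The fundamental group

The next lemma is classical [Co].

**Lemma 5.1.** *The ideal $I$ is nilpotent if and only if $\pi$ is $k$-admissible.*

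*Proof.* Let $\pi$ be a finite $p$-group. The augmentation ideal of $\mathbb F_p[\pi]$ is nilpotent, so some power of $I$ lies in $p\,k[\pi]$. If $p$ is nilpotent in $k$, then $I$ is nilpotent.

Conversely, suppose $I^n=0\ne I^{n-1}$. A nonzero element of $I^{n-1}$ is invariant under left translation, so $\pi$ is finite. Let $g\in\pi$ have prime order $p$. For every prime ideal $\mathfrak p\subset k$, the element $g-1$ is a nonzero nilpotent in the group algebra of $\langle g\rangle$ over the residue field at $\mathfrak p$. By Maschke's theorem $p\in\mathfrak p$. So $p$ is nilpotent in $k$, and at most one prime has this property. ∎

The following argument is modelled on Dwyer's [Dw].

**Lemma 5.2.** *If $I$ is nilpotent, then $CH^b\subset\widehat{CH}(A)$ is a quasi-isomorphism.*

*Proof.* The quotient is $\operatorname{colim}_n(\Lambda^{\ge n})^\vee$. Filter $\Lambda^{\ge n}$ by the degree $p$ in $C$. The graded pieces of the dual are shifts of $\operatorname{Hom}_k(\mathfrak m^n,C_p^\vee)$. In each total degree only finitely many $p$ contribute, with a bound independent of $n$. It therefore suffices to show that $\operatorname{colim}_n\operatorname{Hom}_k(\mathfrak m^n,V)$ is acyclic for every $k$-module $V$.

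For a left dg $\Omega$-module $M$, put
$$\Gamma(M)=\operatorname{colim}_n\operatorname{Hom}_\Omega(\mathfrak m^n,M).$$
The dga $\Omega$ is non-negatively graded, and $\mathfrak m^n$ is free over it as a graded module, on generators of non-negative homological degree. So $\mathfrak m^n$ is semifree. Hence $\Gamma$ is exact and preserves quasi-isomorphisms. Moreover, if $M$ lies in cohomological degrees $\geq e$, then so does $\Gamma(M)$.

Suppose $I^a=0$. A $k[\pi]$-module $M$ is killed by $\mathfrak m^a$. Every $\Omega$-linear map $\mathfrak m^n\to M$ then vanishes on $\mathfrak m^{n+a}$, so $\Gamma(M)=0$. By induction on truncations, $\Gamma(M)$ is acyclic whenever $M$ has bounded cohomology.

Finally take $M=\operatorname{Hom}_k(\Omega,V)$, which lies in cohomological degrees $\geq0$. The complex $\Gamma(\tau^{\le e}M)$ is acyclic, and $\Gamma(M/\tau^{\le e}M)$ lies in degrees $\ge e$. Since $e$ is arbitrary, $\Gamma(M)=\operatorname{colim}_n\operatorname{Hom}_k(\mathfrak m^n,V)$ is acyclic. ∎

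**Lemma 5.3.** *If $j$ is surjective in degree zero, then $I$ is nilpotent.*

*Proof.* By (1) and (2), the $0$-cocycles of $\Lambda^\vee$ are the functionals on $\Lambda_0=\Omega_0$ that come from class functions on $\pi$. The operator $R$ acts on them through inversion in $\pi$. There are no coboundaries in degree zero.

Let $\delta\colon k[\pi]\to k$ be the coefficient of the identity element. This is an $R$-invariant class function. By (5) and the hypothesis, it comes from $CH(A)$, so it lies in $CH^b$. Thus $\delta(I^n)=0$ for some $n$.

For $x\in I^n$, the coefficient of $g$ in $x$ is $\delta(g^{-1}x)=0$. Hence $I^n=0$. ∎

### Finite type

**Lemma 5.4.** *If $X$ has finite type over $k$, then $CH(A)\to CH^b$ is a quasi-isomorphism.*

*Proof.* Both complexes have exhaustive increasing filtrations by word length. On the $n$-th quotients, the map is a shift of
$$C^\vee\otimes(\bar C^\vee)^{\otimes n}\longrightarrow(C\otimes\bar C^{\otimes n})^\vee .\tag{6}$$
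Since $C=k\oplus\bar C$ as a complex, this is a retract of $(C^\vee)^{\otimes(n+1)}\to(C^{\otimes(n+1)})^\vee$. The latter map is an isomorphism for a non-negatively graded complex of finitely generated projectives. It is therefore a chain homotopy equivalence for $C$. ∎

**Lemma 5.5.** *Let $k$ be a field, and suppose that $X$ does not have finite type over $k$. Then $CH(A)^{h\mathbb O}\to(CH^b)^{h\mathbb O}$ is not a quasi-isomorphism.*

*Proof.* Over a field, (6) is injective both on cochains and on cohomology. Put $M=CH^b/CH(A)$, with its word-length filtration $0=M_0\subset M_1\subset\cdots$. We must show that $M^{h\mathbb O}$ is not acyclic.

Write $H_p=H_p(X;k)$. Then
$$H^*(M_n/M_{n-1})=\bigoplus_{p_0\ge0,\ p_1,\dots,p_n\ge1}\frac{(H_{p_0}\otimes\dots\otimes H_{p_n})^\vee}{H_{p_0}^\vee\otimes\dots\otimes H_{p_n}^\vee}.$$
The displayed summand has degree $p_0+\sum_{i\geq1}(p_i-1)$. It vanishes unless at least two of its factors are infinite-dimensional.

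Let $m\geq1$ be minimal such that $V=H_m$ is infinite-dimensional. Put $e=2m-2$ and
$$Q=(V\otimes V)^\vee/(V^\vee\otimes V^\vee).$$
This is the space of bilinear forms on $V$ modulo those of finite rank. Counting degrees gives three facts.

* Every $M_n/M_{n-1}$ has cohomology only in degrees $\ge e$.
* $H^e(M_2/M_1)=Q$, from the indices $(0,m,m)$.
* $H^e(M_1)=0$, and $H^{e+1}(M_1)=Q$, from the indices $(m,m)$.

Hence $H^i(M)=0$ for $i<e$. Also $H^e(M)$ contains, $R$-equivariantly, the group
$$H^e(M_2)=\ker\big(H^e(M_2/M_1)\to H^{e+1}(M_1)\big).$$

By (1), this connecting map is induced by the transpose of
$$v\otimes[u]\longmapsto-*\otimes[v][u]+(-1)^{m-1}*\otimes[u][v],\qquad u,v\in V.$$
Since $\rho$ is the identity on homology, $R$ acts on $H^e(M_2/M_1)$ by the transpose of
$$*\otimes[v][u]\longmapsto(-1)^{m-1}*\otimes[u][v].$$

Choose a form $\varphi$ of infinite rank with $\varphi(v,u)=(-1)^{m-1}\varphi(u,v)$, for example an infinite sum of hyperbolic planes. Its class in $Q$ is nonzero, lies in the kernel of the connecting map, and is $R$-invariant. By (5), $H^e(M^{h\mathbb O})\ne0$. ∎

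### Conclusion

*Part 1.* If $\pi$ is admissible, Lemmas 5.1, 5.2 and 5.4 show that $CH(A)\to\widehat{CH}(A)$ is a quasi-isomorphism of $\mathbb O$-modules. So $j$ is an isomorphism. The converse follows from Lemmas 5.3 and 5.1.

*Part 2.* Sufficiency is part 1. Conversely, suppose that $j$ is an isomorphism. By Lemma 5.3, $I$ is nilpotent, so $\pi$ is admissible. By Lemma 5.2, $CH(A)^{h\mathbb O}\to(CH^b)^{h\mathbb O}$ is then a quasi-isomorphism. By Lemma 5.5, $X$ has finite type.

*Part 3.* The map $CH(A)\to\widehat{CH}(A)$ is injective, and neither complex has coboundaries in degree zero. By (5), $j$ is injective in degree zero.

Each word-length quotient of $CH(A)$ has finite-dimensional $H^0$. So $HD_0^-(A)$ has at most countable dimension. The target is $k^S$ with $S=\pi_0(LX_{hO(2)})$, and its dimension is either finite or uncountable.

If the two spaces were abstractly isomorphic, both would be finite-dimensional, and $j$ would be bijective in degree zero. Then $\pi$ would be admissible, by Lemmas 5.3 and 5.1. ∎

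**Remark.** The same proofs apply with $O(2)$ replaced by $\mathbb T$, by $C_2$, or by the trivial group. For $\mathbb T$ and the trivial group, omit the $R$-invariants in (5). So Theorem B also gives the exact range of the comparison maps for negative cyclic, negative reflexive and Hochschild homology.

## 6. Proof of Proposition C

Work over $\mathbb F_2$. For an involutive dga $A$, the hypercohomology $H^*(C_2;A)$ is computed by $A[[t]]$. Here $t$ has cohomological degree $1$, and the differential is $a\mapsto da+t(a+\bar a)$. For a cocycle $a$ of degree $n$, put
$$\nu[a]=[a\bar a]\in H^{2n}(C_2;A).$$
This is well defined: replacing $a$ by $a+db$ changes $a\bar a$ by the coboundary of $a\bar b+b\bar a+b\,d\bar b+t\,b\bar b$.

The operation $\nu$ is natural, and quasi-isomorphisms of involutive dgas induce isomorphisms on $H^*(C_2;-)$. The involution induced on $H^*(X)$ is the identity. So if $S^*(X)$ were involutively formal, then $x^2=0$ would imply $\nu(x)=0$. We show that for $A=S^*(X)$, we have $\nu(x)\ne0$ whenever $x\neq0$.

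Let $W$ be the standard free resolution of $\mathbb F_2$ over $\mathbb F_2[C_2]$. Write $C^{\mathrm{triv}}$ and $C^\rho$ for $S_*(X)$ with the trivial action and the reversal action. Acyclic models give a natural equivariant chain map
$$\theta\colon W\otimes C^{\mathrm{triv}}\to W\otimes C^\rho$$
that is the identity in degree zero.

Since $\rho$ is an anti-automorphism of the coalgebra, $(1\otimes\rho)\Delta\colon C^\rho\to C\otimes C$ is equivariant for the flip of the two factors. The composite
$$W\otimes C^{\mathrm{triv}}\xrightarrow{\ \theta\ }W\otimes C^\rho\longrightarrow C^\rho\xrightarrow{(1\otimes\rho)\Delta}C\otimes C$$
is therefore a natural equivariant diagonal approximation, as used to define the Steenrod squares. We have $a\bar a=(a\otimes a)\circ(1\otimes\rho)\Delta$. Hence
$$\theta^*\nu(x)=\sum_it^{n-i}\,Sq^ix\ \in\ H^{2n}(BC_2\times X;\mathbb F_2).$$
The coefficient of $t^n$ is $x$, so $\nu(x)\ne0$. ∎

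A related failure of formality for $S^2$, as a framed $E_2$-algebra, is proved in [MNO].
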